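\documentclass{elsarticle}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\sprod}[1]{\langle #1 \rangle}
\newcommand{\sigmas}{\bm{\sigma}}
\renewcommand{\vec}[1]{\mathbf{#1}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\begin{document}

\begin{frontmatter}
\title{Elementary Proofs of the Isometry Properties of Hierarchical Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hierarchically sparse signals can be recovered from measurements that nearly preserve their norm. Flinth, Gro\ss, Roth, Eisert and Wunder showed that hierarchical measurement operators inherit this property from their constituent matrices, and gave a refinement for incoherent sub-level matrices. Their proofs rest on eigenvalue and singular value decompositions and on nuclear-norm estimates. We prove both theorems from the definitions, with none of these tools. The first follows from summing one array by rows and by columns. The second follows from expanding a square, and comes out with a smaller bound. We also show that the quadratic sampling rate associated with the second theorem cannot be improved under its hypotheses, apart from logarithmic factors.
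\end{abstract}
\end{frontmatter}

\section{Introduction}

\emph{Compressed sensing} recovers a sparse vector from few linear measurements. Many of its guarantees are phrased through the \emph{restricted isometry property (RIP)} \cite{Can08,FouRau13}. For a matrix $\vec A$ over $\K\in\{\R,\C\}$, the RIP constant $\delta_s(\vec A)$ is the least $\delta\geq0$ such that
\begin{equation}\label{eq:rip}
\abs{\norm{\vec A\vec x}^2-\norm{\vec x}^2}\leq\delta\norm{\vec x}^2
\end{equation}
whenever $\vec x$ is $s$-sparse, i.e., has at most $s$ non-zero entries. We are concerned with signals that are sparse on several levels at once.

\begin{defi}[Hierarchical sparsity and HiRIP]
Let $\sigmas=(\sigma_1,\dots,\sigma_N)$ be a tuple of positive integers. A vector $\vec x=(\vec x_1,\dots,\vec x_N)$ with blocks $\vec x_i\in\K^{n_i}$ is \emph{$(s,\sigmas)$-sparse} if every $\vec x_i$ is $\sigma_i$-sparse and no more than $s$ of them are non-zero. The \emph{hierarchical RIP (HiRIP)} constant $\delta_{(s,\sigmas)}$ of an operator is defined as in \eqref{eq:rip}, with $\vec x$ ranging over these vectors.
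\end{defi}

\begin{rem}
In both theorems below, each $\sigma_i$ may itself stand for a sparsity pattern with any number of levels. The proofs never look inside a block, so they cover this case unchanged.
\end{rem}

A small HiRIP constant guarantees recovery by hierarchical thresholding algorithms \cite{HiHTP}. Flinth, Gro\ss, Roth, Eisert and Wunder \cite{FGREW} bounded it for the following class, which models the signals of $N$ users, each with a private code book, arriving at $M$ antennas.

\begin{defi}[Hierarchical measurement operator \cite{FGREW}]
A \emph{top-level matrix} $\vec A\in\K^{M\times N}$ with columns $\vec a_i$ and \emph{sub-level matrices} $\vec B_i\in\K^{m\times n_i}$ determine the operator
\begin{equation}\label{eq:H}
\vec H\vec x=\sum_{i=1}^N\vec a_i\otimes(\vec B_i\vec x_i),
\qquad\text{that is,}\qquad
(\vec H\vec x)_{j,k}=\sum_{i=1}^N a_{j,i}\,(\vec B_i\vec x_i)_k .
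\end{equation}
\end{defi}

When all $\vec B_i$ equal one matrix $\vec B$, this is the Kronecker product $\vec A\otimes\vec B$.

\paragraph{Contributions}
We give short, self-contained proofs of the main theorem of Ref.~\cite{FGREW} and of its refinement, keeping their numbers from that paper.

Theorem~\ref{th:main} bounds the HiRIP constant of $\vec H$ by the RIP constants of $\vec A$ and the $\vec B_i$. The original proof forms the Gram matrix of the vectors $\vec B_i\vec x_i$, diagonalizes it, applies the RIP to its eigenvectors, and factors it again to evaluate its nuclear norm. We replace all of this by one identity and the triangle inequality.

Theorem~\ref{th:incoherent} treats incoherent sub-level matrices. The original proof cuts the Gram matrix into $s\times s$ blocks. It needs the first argument for the diagonal blocks, and a singular value decomposition together with a comparison of nuclear and Frobenius norms for the others. We need only a row sum. This also improves the statement: $\delta_s(\vec A)$ becomes $\delta_1(\vec A)$, and $\delta_{2s}(\vec A)$ becomes $\delta_{s+1}(\vec A)$.

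As a complement, Proposition~\ref{prop:quadratic} addresses the question, raised in Refs.~\cite{FGREW,GFREW}, of whether the resulting quadratic sampling rate is an artefact of the proof.

\paragraph{Prior work}
For Kronecker products, Theorem~\ref{th:main} is due to Roth, Flinth, Kueng, Eisert and Wunder \cite{RFKEW}. They factor $\vec A\otimes\vec B$, exchange the tensor factors by a flip operator, and apply the RIP of $\vec A$ to one slice at a time. He and Joseph \cite[Theorem~1]{HeJoseph} give a shorter form of this argument, again for Kronecker products, using vectorization and Frobenius norms. These are the closest works to Section~\ref{sec:main}, and the slicing idea comes from them. What we add is that slicing does not need a common sub-level matrix, and that one identity then gives the upper and lower bound together. For general hierarchical operators, the only earlier route we know is the nuclear-norm one of Ref.~\cite{FGREW}, which the survey \cite{Survey} also takes.

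Section~\ref{sec:incoherent} combines two classical devices. One is the Gershgorin-type estimate of a quadratic form by its row sums, familiar from Tropp's cumulative coherence \cite{Tropp}. The other is the polarization argument for disjointly supported vectors \cite[Lemma~2.1]{Can08}. We prove what we need of both. A HiRIP bound through block coherence alone appears in Ref.~\cite[Section~4.2]{Survey}. When each $\vec B_i$ is a single column, $\vec H$ is a Khatri--Rao product, whose RIP was studied through Hadamard-product inequalities by Khanna and Murthy \cite{KhannaMurthy}.

\paragraph{Outline}
Sections~\ref{sec:main} and~\ref{sec:incoherent} contain the two theorems with their complete proofs. The lower bound on the sampling rate, on which neither depends, is proved in Section~\ref{sec:proofs}.

\paragraph{Notation}
We write $[p]=\{1,\dots,p\}$ and $\vec e_i$ for the standard basis vectors. All norms are Euclidean, and inner products are linear in the second argument. Throughout, $\vec H$ is the operator \eqref{eq:H} and
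\[
\beta=\max_{i\in[N]}\delta_{\sigma_i}(\vec B_i).
\]
No isometry constant is assumed to be less than one.

\section{HiRIP for arbitrary sub-level matrices}\label{sec:main}

We begin with the main theorem, in its full generality.

\begin{theo}[{\cite[Theorem~2.1]{FGREW}}]\label{th:main}
For every hierarchical measurement operator and all $s$ and $\sigmas$,
\[
\delta_{(s,\sigmas)}(\vec H)\leq\delta_s(\vec A)+\beta+\delta_s(\vec A)\,\beta .
\]
\end{theo}

Picture the vectors $\vec B_i\vec x_i$ as the rows of an $N\times m$ array. The RIP of the $\vec B_i$ controls its rows, and the RIP of $\vec A$ applies to its columns.

\begin{proof}
Let $\vec x$ be $(s,\sigmas)$-sparse. For $k\in[m]$, the vector $\vec z_k=((\vec B_i\vec x_i)_k)_{i\in[N]}$ is $s$-sparse, and $(\vec H\vec x)_{j,k}=(\vec A\vec z_k)_j$ by \eqref{eq:H}. Since $\sum_k\norm{\vec z_k}^2=\sum_i\norm{\vec B_i\vec x_i}^2\leq(1+\beta)\norm{\vec x}^2$, we obtain
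\begin{align*}
\abs{\norm{\vec H\vec x}^2-\norm{\vec x}^2}
&=\Big|\sum_k\big(\norm{\vec A\vec z_k}^2-\norm{\vec z_k}^2\big)
+\sum_i\big(\norm{\vec B_i\vec x_i}^2-\norm{\vec x_i}^2\big)\Big|\\
&\leq\delta_s(\vec A)(1+\beta)\norm{\vec x}^2+\beta\norm{\vec x}^2 .\qedhere
\end{align*}
\end{proof}

\begin{rem}
Equality holds for $\vec A=\sqrt{1+\alpha}\,\vec I$ and $\vec B_i=\sqrt{1+\beta}\,\vec I$, with any $\alpha,\beta\geq0$. Hence no smaller bound in terms of $\delta_s(\vec A)$ and $\beta$ exists.
\end{rem}

\section{HiRIP for incoherent sub-level matrices}\label{sec:incoherent}

More than $s$ active blocks can be allowed if different sub-level matrices send sparse vectors in nearly orthogonal directions.

\begin{defi}[Pairwise incoherence \cite{FGREW}]
The matrices $\vec B_i$ are \emph{pairwise $(\mu,\sigmas)$-incoherent} if
\[
\abs{\sprod{\vec B_i\vec v,\vec B_j\vec w}}\leq\mu\norm{\vec v}\norm{\vec w}
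\]
whenever $i\neq j$, $\vec v$ is $\sigma_i$-sparse and $\vec w$ is $\sigma_j$-sparse.
\end{defi}

Apart from its column norms, the top-level matrix enters only through the following standard estimate.

\begin{lem}\label{lem:row}
If $T\subseteq[N]\setminus\{i\}$ has at most $s$ elements, then
$\sum_{j\in T}\abs{\sprod{\vec a_i,\vec a_j}}\leq\sqrt s\,\delta_{s+1}(\vec A)$.
\end{lem}

\begin{proof}
Choose $\vec v$ supported on $T$, with $\abs{v_j}=1/\sqrt s$ and $v_j\sprod{\vec a_i,\vec a_j}\geq0$ for $j\in T$. The vectors $\vec e_i\pm\vec v$ are $(s+1)$-sparse and have the same squared norm, which is at most $2$. Therefore
\[
\frac4{\sqrt s}\sum_{j\in T}\abs{\sprod{\vec a_i,\vec a_j}}
=\norm{\vec A(\vec e_i+\vec v)}^2-\norm{\vec A(\vec e_i-\vec v)}^2
\leq4\,\delta_{s+1}(\vec A).\qedhere
\]
\end{proof}

\begin{theo}\label{th:incoherent}
If the $\vec B_i$ are pairwise $(\mu,\sigmas)$-incoherent, then for all positive integers $s$ and $\lambda$,
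\[
\delta_{(\lambda s+1,\sigmas)}(\vec H)\leq
\delta_1(\vec A)+\beta+\delta_1(\vec A)\,\beta+\lambda\sqrt s\,\delta_{s+1}(\vec A)\,\mu .
\]
\end{theo}

Isometry constants are non-decreasing in the sparsity, and $s+1\leq2s$. For any $\delta_\sigma^*\geq\beta$, and with $\delta_{2\sigma}^*=\mu$, the theorem thus gives
\[
\delta_{(\lambda s,\sigmas)}(\vec H)\leq
\delta_s(\vec A)+\delta_\sigma^*+\delta_s(\vec A)\,\delta_\sigma^*
+\lambda\sqrt s\,\delta_{2s}(\vec A)\,\delta_{2\sigma}^* .
\]
This is Theorem~3.2 of Ref.~\cite{FGREW}. (The arXiv version prints the sparsity as $\lambda t$; its proof shows that $\lambda s$ is meant.)

\begin{proof}[Proof of Theorem~\ref{th:incoherent}]
Let $\vec x$ be $(\lambda s+1,\sigmas)$-sparse, and let all indices run over its non-zero blocks. Expanding the square,
\[
\norm{\vec H\vec x}^2-\norm{\vec x}^2
=\sum_i\big(\norm{\vec a_i\otimes\vec B_i\vec x_i}^2-\norm{\vec x_i}^2\big)
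+\sum_{i\neq j}\sprod{\vec a_i,\vec a_j}\sprod{\vec B_i\vec x_i,\vec B_j\vec x_j}.
\]
By Theorem~\ref{th:main}, applied to one block at a time, the first sum has modulus at most $(\delta_1(\vec A)+\beta+\delta_1(\vec A)\beta)\norm{\vec x}^2$. By incoherence, the second has modulus at most
\[
\mu\sum_{i\neq j}\abs{\sprod{\vec a_i,\vec a_j}}\frac{\norm{\vec x_i}^2+\norm{\vec x_j}^2}{2}
=\mu\sum_i\norm{\vec x_i}^2\sum_{j:\,j\neq i}\abs{\sprod{\vec a_i,\vec a_j}} .
\]
Each inner sum splits into $\lambda$ sums of at most $s$ terms, so it is at most $\lambda\sqrt s\,\delta_{s+1}(\vec A)$ by Lemma~\ref{lem:row}.
\end{proof}

\subsection{Necessity of the quadratic sampling rate}

For a Gaussian top-level matrix and $t$ active blocks, Proposition~3.3 of Ref.~\cite{FGREW} turns the incoherent bound into a sufficient number of rows of order $(t\mu)^2$, up to logarithmic factors. Theorem~\ref{th:main} gives order $t$ in the same sense. One may wonder whether a finer argument than a row sum would remove the square. Without further hypotheses on the $\vec B_i$, it would not.

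\begin{prop}\label{prop:quadratic}
Let $\K=\R$, $2\leq t\leq N$ and $\mu>0$, and suppose that
\begin{equation}\label{eq:few}
1\leq M<\min\Big\{\frac t8,\ \frac{(t\mu)^2}{384\log t}\Big\}.
\end{equation}
There are deterministic matrices $\vec B_1,\dots,\vec B_N$ with orthonormal columns, pairwise $(\mu,\sigmas)$-incoherent for every $\sigmas$, with the following property. If $\vec A\in\R^{M\times N}$ has independent $\mathcal N(0,1/M)$ entries, then $\delta_{(t,\sigmas)}(\vec H)>1$ with probability at least $1-6/t$.
\end{prop}

\begin{rem}
The matrices we construct have exponentially many rows and columns, which the hypotheses in Ref.~\cite{FGREW} permit. The proposition does not exclude a better rate for random sub-level matrices, or a rate that depends on their dimensions.
\end{rem}

\section{Conclusion}

Both HiRIP bounds for hierarchical measurement operators follow directly from the definitions. Summing $\norm{\vec H\vec x}^2$ over the coordinates of $\K^m$ gives the general bound, and summing it over pairs of blocks gives a strengthened incoherent bound. The first is attained, and the second already yields the correct Gaussian sampling rate, up to logarithms, for worst-case incoherent families. A better rate must therefore use more about the sub-level matrices than their isometry and incoherence constants.

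\section{Proof of the lower bound}\label{sec:proofs}

We give each sub-level matrix one column for every typical sign pattern of $\vec A$. A sparse signal can then select the pattern that actually occurs.

\begin{proof}[Proof of Proposition~\ref{prop:quadratic}]
Put $\nu=\sqrt{6\log t/M}$ and $\theta=\min\{1,\mu/\nu\}$, so that \eqref{eq:few} implies $\theta t>8M$. Let $\mathcal U$ be the set of $M\times t$ matrices $U$ with entries $\pm M^{-1/2}$ whose columns satisfy $\abs{\sprod{\vec u_i,\vec u_j}}\leq\nu$ for $i\neq j$. By Hoeffding's inequality \cite{Hoeffding}, the mean of $M$ independent uniform signs exceeds $\nu$ in modulus with probability at most $2e^{-M\nu^2/2}=2t^{-3}$. A union bound over pairs of columns shows that a matrix with uniformly random signs lies in $\mathcal U$ with probability at least $1-1/t$. In particular, $\mathcal U$ is not empty.

For $U\in\mathcal U$, define unit vectors in $\R^M\oplus\R^N$ by
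\[
\vec b_i^U=(\sqrt\theta\,\vec u_i,\sqrt{1-\theta}\,\vec e_i)\quad(i\leq t),
\qquad
\vec b_i^U=(0,\vec e_i)\quad(t<i\leq N).
\]
They satisfy $\abs{\sprod{\vec b_i^U,\vec b_j^U}}\leq\theta\nu\leq\mu$ for $i\neq j$. For $\vec v\in\R^{\mathcal U}$, set $\vec B_i\vec v=(v_U\vec b_i^U)_{U\in\mathcal U}$. Each $\vec B_i$ is an isometry, and for $i\neq j$,
\[
\abs{\sprod{\vec B_i\vec v,\vec B_j\vec w}}\leq\mu\sum_U\abs{v_Uw_U}\leq\mu\norm{\vec v}\norm{\vec w}.
\]

Now draw $\vec A$, let $U$ have the entries $u_{j,i}=M^{-1/2}\operatorname{sign}(a_{j,i})$ for $i\leq t$, and put
\[
Z=\sum_{j=1}^M\sum_{i=1}^t a_{j,i}u_{j,i}=M^{-1/2}\sum_{j=1}^M\sum_{i=1}^t\abs{a_{j,i}} .
\]
The mean of $Z$ is $t\sqrt{2/\pi}$ and its variance is $(1-2/\pi)t/M$. Chebyshev's inequality gives
\[
\mathbb P(Z<t/2)\leq\frac{1-2/\pi}{(\sqrt{2/\pi}-1/2)^2\,Mt}\leq\frac5t .
\]
With probability at least $1-6/t$, we therefore have both $U\in\mathcal U$ and $Z\geq t/2$.

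On this event, take $\vec x_i=\vec e_U$ for $i\leq t$ and $\vec x_i=0$ otherwise. This vector is $(t,\sigmas)$-sparse, and $\norm{\vec x}^2=t$. Among the entries of $\vec H\vec x$ are the $M$ numbers $\sqrt\theta\sum_{i\leq t}a_{j,i}u_{j,i}$, $j\in[M]$, whose sum is $\sqrt\theta Z$. By the Cauchy--Schwarz inequality,
\[
\norm{\vec H\vec x}^2\geq\frac{\theta Z^2}{M}\geq\frac{\theta t}{4M}\norm{\vec x}^2>2\norm{\vec x}^2 .
\]
Hence $\delta_{(t,\sigmas)}(\vec H)>1$.
\end{proof}

\end{document}
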